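\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lie}[1]{\mathfrak{#1}}

\begin{document}

\title[Mapping degree and radicals of isometry groups]{Mapping degree and the radical of the isometry group of a divisible manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baues and Kamishima proved that if a contractible Riemannian manifold has a discrete cocompact group of isometries, then so does its quotient by the solvable radical of the isometry group, and this quotient is again a contractible manifold. We give a short proof of their full structure theorem. The only topological tool is the degree of a proper map, which replaces group cohomology, equivariant triangulations and Smith theory. The theorem follows by dividing twice by a nilradical. The facts on lattices which are needed are proved along the way.
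\end{abstract}

\maketitle

\section{Introduction}

A contractible Riemannian manifold $X$ is called \emph{divisible} if there is a discrete subgroup $\Gamma\le\Isom(X)$, possibly with torsion, for which $X/\Gamma$ is compact. For torsion-free $\Gamma$, Farb and Weinberger \cite{FW} showed that the orbits of the identity component $\Isom(X)^0$ give $X/\Gamma$ the structure of an orbibundle. Baues and Kamishima \cite{BK} studied, for arbitrary $\Gamma$, the orbits of the solvable radical of $\Isom(X)^0$. The aim of this article is a simpler proof of their main theorem.

\subsection{The structure of the radical quotient}
Let $N\le R$ be the nilradical and the solvable radical of $\Isom(X)^0$. The space
\[
Y=X/R
\]
is the \emph{radical quotient} of $X$. The following is the ``main theorem on radicals in isometry groups'' of \cite[Section 4]{BK}. It contains Theorems 1 and 3 of that paper. (We use the numbering of the 2018 preprint.)

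\begin{introthm}[Baues--Kamishima; cf.\ Section \ref{sec:proof}]\label{thm:main}
Let $X$ be a contractible Riemannian manifold, and let $\Gamma\le\Isom(X)$ be discrete with $X/\Gamma$ compact.
\begin{enumerate}
\item Neither $\Isom(X)$ nor $\Isom(X)^0$ has a non-trivial compact normal subgroup.
\item $N$ is simply connected and contains $\Gamma\cap N$ as a uniform lattice.
\item $X/N$ and $Y$ are contractible manifolds. Each has a unique metric for which the projection from $X$ is a Riemannian submersion.
\end{enumerate}
Let $\phi\colon\Isom(X)\to\Isom(Y)$ be the induced homomorphism, and put $\Theta=\phi(\Gamma)$ and $S=\phi(\Isom(X)^0)$.
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Theta$ is discrete, and acts on $Y$ properly discontinuously and cocompactly.
\item The action of $\Isom(X)/R$ on $Y$ is proper.
\item Its kernel is the largest compact normal subgroup of $\Isom(X)/R$.
\item $S$ is semisimple of non-compact type and has torsion-free center. It is closed and normal in $\Isom(Y)^0$, and its normalizer has finite index in $\Isom(Y)$.
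\item $\Theta\cap S$ is a uniform lattice in $S$.
\end{enumerate}
\end{introthm}

\subsection{Compact groups and mapping degree}
The proof in \cite{BK} rests on excluding compact groups normalized by $\Gamma$. This is done by computing the cohomology of $\Gamma$ with group ring coefficients, by means of an equivariant triangulation, and applying Smith theory to tori and to $p$-groups. Semisimple groups need a further reduction. The method requires a properly discontinuous group, and none is available on $Y$ until (4) is known. A fibered variant of the argument is therefore needed as well.

We use instead the following statement, in which no discrete group occurs. It applies directly to the quotients of $X$.

\begin{introthm}[cf.\ Section \ref{sec:compact}]\label{thm:compact}
Let $X$ be a contractible Riemannian manifold and $G$ any group of isometries with $X/G$ compact. Then every compact subgroup $K\le\Isom(X)$ normalized by $G$ is trivial.
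\end{introthm}

The proof writes down a map $f\colon X\to X$ which is constant on $K$-orbits and properly homotopic to the identity. Counting the preimages of a regular value shows that $K$ is finite and that $|K|$ divides $\deg f=1$.

\begin{remark}
The closest earlier argument is \cite[Claim II]{FW}. There, compact factors of positive dimension are excluded by degree theory, using a map that factors through the lower-dimensional space $X/K$. Divisibility of the degree of an invariant map is the idea behind Newman's theorem on small orbits \cite{Newman,Dress}. Rong \cite[Theorem 0.5]{Rong} excludes compact subgroups of $G^0$ when $G$ is closed and cocompact and $G^0$ is nilpotent. What we add is an explicit formula for the invariant map, and a single count which covers all compact groups. Theorem 2 of \cite{BK} also treats manifolds that are merely acyclic. That generality plays no role in Theorem \ref{thm:main}, and we do not reprove it.
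\end{remark}

For lattices, \cite{BK} quotes the Bieberbach--Auslander--Wang theorem and Mostow's theorem on the nilradical. We need only the second. By Theorem \ref{thm:compact} it can be applied first on $X$ and then on $X/N$, and the second step arrives at $Y$. So that nothing is hidden in a citation, we include a direct proof of Mostow's theorem in the case at hand. No result of \cite{BK} or \cite{FW} is used.

\subsection{Infrasolv towers}
For completeness we also derive the geometric form of the theorem, \cite[Theorem 4 and Corollary 2]{BK}. The terminology is recalled in Section \ref{sec:tower}.

\begin{introcor}[Baues--Kamishima; cf.\ Section \ref{sec:tower}]\label{cor:tower}
The map $X/\Gamma\to Y/\Theta$ is a Riemannian infrasolv bundle, modeled on a simply connected subgroup $R_0\le R$ which is normal in $\Isom(X)$. Iteration gives a canonical finite tower
\[
X/\Gamma\longrightarrow X_1/\Gamma_1\longrightarrow\cdots\longrightarrow X_\ell/\Gamma_\ell
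\]
of such bundles, in which $\Isom(X_\ell)^0$ is semisimple of non-compact type with torsion-free center.
\end{introcor}

\subsection*{Organization of the paper}
Section \ref{sec:prel} lists the standard facts we use and proves the two results on lattices. Theorem \ref{thm:compact} is proved in Section \ref{sec:compact}, Theorem \ref{thm:main} in Section \ref{sec:radical}, and Corollary \ref{cor:tower} in Section \ref{sec:tower}.

\section{Preliminaries}\label{sec:prel}

\subsection{Lie groups}
Manifolds are smooth and have no boundary. Lie groups are second countable, and their Lie algebras are denoted by the corresponding Gothic letters. The radical $R$ and the nilradical $N$ of a Lie group $G$ are those of $G^0$; they are closed and characteristic. A semisimple group, possibly trivial, has \emph{non-compact type} if its Lie algebra has no compact simple ideal. We use the following textbook facts, see \cite{HN,Jacobson,Raghunathan}.

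\begin{enumerate}
\item[(L1)] A connected Lie group has a largest compact normal subgroup, which is therefore characteristic. If the group is nilpotent and this subgroup is trivial, then the group is diffeomorphic to a Euclidean space and has no non-trivial compact subgroup. A compact semisimple Lie subalgebra integrates to a compact subgroup.
\item[(L2)] Derivations of $\lie r$ have image in $\lie n$. In particular $[\lie g,\lie r]\subseteq\lie n$. On an irreducible complex $\lie g$-module of finite dimension, $\lie r$ acts by scalars.
\item[(L3)] A semisimple Lie algebra of non-compact type is spanned by elements which act nilpotently in every finite-dimensional representation.
\item[(L4)] Let $\Gamma$ be a \emph{uniform lattice} in $G$, that is, a discrete subgroup with $G/\Gamma$ compact. If $H$ is an open subgroup of a closed subgroup containing $\Gamma$, then $\Gamma\cap H$ is a uniform lattice in $H$. If $G$ is connected, then $\Gamma$ is finitely generated and $G/\Gamma$ has a finite invariant measure.
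\end{enumerate}

\subsection{Proper actions}
The isometry group of a connected Riemannian manifold $X$ is a Lie group acting smoothly and properly \cite{MS}. An isometry which fixes a point and its tangent space is the identity. Let $G\le\Isom(X)$ be closed. If $\Gamma\le G$ is discrete and $\Gamma C=X$ with $C$ compact, then $\Gamma$ is a uniform lattice in $G$. Indeed, for $o\in X$ the $\Gamma$-translates of the compact set $\{g\in G: go\in C\}$ cover $G$.

\begin{lemma}\label{lem:proper}
Let $A$ be a closed normal subgroup of $G$. Then $G/A$ acts properly on $X/A$. If $X\to X/A$ is a Riemannian submersion, then the induced homomorphism $G/A\to\Isom(X/A)$ has compact kernel and closed image, and it maps discrete subgroups to discrete subgroups.
\end{lemma}

\begin{proof}
Every compact set $\bar C\subseteq X/A$ is the image of a compact set $C\subseteq X$. The set of $\bar g\in G/A$ with $\bar g\bar C\cap\bar C\neq\emptyset$ is the image of the compact set $\{g\in G:gC\cap C\ne\emptyset\}$. So the action is proper. In the Riemannian case it is isometric, because $G$ permutes the fibers. Hence $G/A\to\Isom(X/A)$ is a proper map, which gives the remaining assertions.
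\end{proof}

\subsection{Lattices and the nilradical}
The first lemma is a form of Borel's density theorem. The proof by recurrence is Dani's \cite{Dani}; see also \cite{Furstenberg}.

\begin{lemma}\label{lem:density}
Let $\Lambda$ be a uniform lattice in a connected Lie group $L$, and let $\xi\in\lie l$ be such that $\ad\xi$ is nilpotent. Then $\Ad(\exp\xi)$ lies in the Zariski closure of $\Ad(\Lambda)$. In particular, $\ad\xi$ preserves every $\Ad(\Lambda)$-invariant subspace of $\lie l$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, the Zariski closure is the stabilizer of a line $\lambda$ in a rational representation $V$ of $\GL(\lie l)$. The element $u=\exp\xi$ acts unipotently on $V$, so the matrix entries of $u^j$ are polynomials in $j$. Hence every forward orbit of $u$ in $\mathbb P(V)$ converges, and every recurrent point in $\mathbb P(V)$ is fixed. By Poincar\'e recurrence, the $u$-recurrent points are dense in $L/\Lambda$. The continuous equivariant map $g\Lambda\mapsto g\lambda$ sends them to recurrent points. So $u$ fixes the whole image of this map, including $\lambda$.
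\end{proof}

The next result is due to Mostow \cite[Lemma 3.9]{Mostow}; see \cite{Geng} for its history. Step 1 below is the Zassenhaus commutator argument with rescaling, as used for Auslander's theorem \cite[Chapter VIII]{Raghunathan}. Step 3 is a variant of \cite[Lemma 3.8]{Mostow}.

\begin{proposition}[Mostow]\label{prop:mostow}
Let $\Gamma$ be a uniform lattice in a Lie group $G$ with nilradical $N$. Suppose that $G^0$ has no non-trivial compact normal subgroup. Then $\Gamma\cap N$ is a uniform lattice in $N$, and $\Gamma N/N$ is discrete in $G/N$.
\end{proposition}

\begin{proof}
Let $H$ be the identity component of the closure of $\Gamma N$, and let $\Delta=\Gamma\cap H$. Since $H$ is open in this closure, $\Delta N$ is dense in $H$, and $\Delta$ is a uniform lattice in $H$ by (L4). It suffices to prove that $H=N$.

\smallskip\noindent
\emph{Step 1: $\Delta$ is nilpotent.}
The chain of ideals $\lie h\supseteq\lie n\supseteq[\lie n,\lie n]\supseteq[\lie n,[\lie n,\lie n]]\supseteq\cdots$ ends at $0$, and $N$ acts trivially on its successive quotients. Split it as $\lie h=V_0\oplus V_1\oplus\cdots$ and fix a norm on $\lie h$. For $g\in H$ the operator $\Ad g$ on $\lie h$ is block triangular. Its block diagonal part $\sigma(g)$ defines a homomorphism on $H$ which is trivial on $N$. If $D_t$ multiplies $V_j$ by $t^j$, then
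\begin{equation}\label{eq:scale}
D_t(\Ad g)D_t^{-1}\longrightarrow\sigma(g)\qquad(t\to0).
\end{equation}

The open set $U=\{g\in H:\|\sigma(g)-1\|<1/4\}$ satisfies $UN=U$. Let $\Delta'$ be the group generated by $\Delta\cap U$. The closure of $\Delta'N$ contains $U$, so it is all of the connected group $H$. Thus for $\delta\in\Delta$ the set $\delta U$ meets $\Delta'N$, hence meets $\Delta'$, and this gives $\delta\in\Delta'$. Since $\Delta$ is finitely generated, it is therefore generated by a finite set $F\subseteq U$.

By \eqref{eq:scale} we can change the norm on $\lie h$ so that $\|\Ad\delta-1\|<1/4$ for all $\delta\in F$. For operators $a,b$ within $1/4$ of the identity, we have
\[
\|aba^{-1}b^{-1}-1\|\le2\,\|a-1\|\,\|b-1\|\,\|a^{-1}\|\,\|b^{-1}\|\le\tfrac89\,\|b-1\|.
\]
Put $F_1=F$ and $F_{j+1}=\{[\delta,c]:\delta\in F,\ c\in F_j\}$. Then $\Ad c\to1$ uniformly for $c\in F_j$ as $j\to\infty$. Each $\delta\in F$ is a product of exponentials in $H$, so also $c\delta c^{-1}\to\delta$. As $\Delta$ is discrete, $F_j$ is central in $\Delta$ for some $j$. Then $F_{j-1}$ lies in the second term of the upper central series, and so on down to $F_1$. Hence $\Delta$ is nilpotent.

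\smallskip\noindent
\emph{Step 2: $H$ is nilpotent.}
The Zariski closure of $\Ad(\Delta)$ in $\GL(\lie h)$ is nilpotent. It contains $\Ad(N)$ by Lemma \ref{lem:density}, and so it contains $\Ad(H)$, because $\Delta N$ is dense. Therefore $H$ is nilpotent.

\smallskip\noindent
\emph{Step 3: $H=N$.}
Take a Levi decomposition $\lie g=\lie r+(\lie s_c\oplus\lie s_{nc})$, with $\lie s_c$ compact and $\lie s_{nc}$ of non-compact type. The uniform lattice $\Gamma\cap G^0$ of $G^0$ normalizes $\lie h$. By Lemma \ref{lem:density} and (L3), so does $\lie s_{nc}$. The projection of $\lie h$ to $\lie s_{nc}$ is then a nilpotent ideal, hence zero.

So any $\xi\in\lie h$ has the form $\xi=\zeta+\kappa$ with $\zeta\in\lie r$ and $\kappa\in\lie s_c$. On each composition factor of the $\lie g$-module $\lie n\otimes\mathbb C$, the element $\xi$ is nilpotent by Step 2, and $\zeta$ is a scalar by (L2). Thus $\kappa$ has a single eigenvalue there. This eigenvalue is $0$, since $\kappa\in[\lie g,\lie g]$ has trace zero. Elements of $\lie s_c$ act semisimply, so $[\kappa,\lie n]=0$.

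The centralizer $\lie c$ of $\lie n$ in $\lie s_c$ is an ideal of $\lie s_c$. Hence $\lie c=[\lie c,\lie c]$, and
\[
[\lie c,\lie r]\subseteq[\lie c,[\lie c,\lie r]]\subseteq[\lie c,\lie n]=0 .
\]
So $\lie c$ is a compact semisimple ideal of $\lie g$, and it vanishes by hypothesis and (L1). Therefore $\kappa=0$, that is, $\lie h\subseteq\lie r$. Now $[\lie g,\lie h]\subseteq\lie n\subseteq\lie h$ shows that $\lie h$ is a nilpotent ideal, so $\lie h=\lie n$.
\end{proof}

\section{Cocompact actions on contractible manifolds}\label{sec:compact}

A proper smooth self-map of a connected oriented manifold has a degree. It is the sum of the signs of the Jacobian over the preimage of any regular value, and it is invariant under proper homotopies.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Since $X/G$ is compact, $X$ is complete, so closed balls are compact. Fix $o\in X$ and a smooth contraction $h_t\colon X\to X$, $0\le t\le1$, with $h_0=\id$ and $h_1\equiv o$.

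\smallskip\noindent
\emph{Step 1: invariant bump functions.}
Choose $r>0$ with $G\cdot B(o,r)=X$, and a maximal $r$-separated subset $\{g_1o,g_2o,\dots\}$ of the orbit $Go$. The balls $B(g_io,2r)$ cover $X$. Average over $K$ a bump function which equals $1$ on $K\cdot B(o,2r)$. This gives a smooth $K$-invariant function $\rho\colon X\to[0,1]$ with compact support, equal to $1$ on $B(o,2r)$. Put
\[
\rho_i=\rho\circ g_i^{-1},\qquad h^i_t=g_i\circ h_t\circ g_i^{-1}.
\]
Each $\rho_i$ is $K$-invariant because $g_i$ normalizes $K$. At every point some $\rho_i$ equals $1$. Moreover, there is an $m$ such that every unit ball meets at most $m$ of the sets $\supp\rho_i$. Indeed, $G$ moves any ball of radius $s$ into $B(o,r+s)$, so such a ball contains a bounded number of $r$-separated points.

\smallskip\noindent
\emph{Step 2: an invariant map of degree one.}
Define
\begin{equation}\label{eq:f}
f_t(x)=\bigl(\cdots\circ h^3_{t\rho_3(x)}\circ h^2_{t\rho_2(x)}\circ h^1_{t\rho_1(x)}\bigr)(x),\qquad 0\le t\le 1 .
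\end{equation}
All the time parameters are evaluated at the initial point $x$. Locally in $x$, all but at most $m$ factors are the identity. So $f_t(x)$ is well defined and smooth in $(t,x)$, and $f_0=\id$.

For $a\ge0$, let $b(a)$ be the maximum of $d(x,h_t(y))$ over the compact set where $x\in\supp\rho$, $d(x,y)\le a$ and $0\le t\le1$. The function $b$ is non-decreasing. Since $g_i$ is an isometry, the conditions $\rho_i(x)\ne0$ and $d(x,y)\le a$ imply $d(x,h^i_t(y))\le b(a)$. Applying this at most $m$ times, we get
\[
d(x,f_t(x))\le(\underbrace{b\circ\dots\circ b}_{m})(0)\qquad\text{for all $x$ and $t$.}
\]
Thus the homotopy is proper. The contractible manifold $X$ is orientable, and $f=f_1$ has degree $1$.

For $t=1$, the composite in parentheses in \eqref{eq:f} depends only on the orbit $Kx$. One of its factors is a constant map $h^i_1$, so the composite is itself a constant map. Hence
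\[
f\circ k=f\qquad\text{for all }k\in K .
\]

\smallskip\noindent
\emph{Step 3: counting preimages.}
Let $y$ be a regular value of $f$. The set $f^{-1}(y)$ is finite, non-empty and $K$-invariant. For $x\in f^{-1}(y)$ and $k\in K$ we have
\begin{equation}\label{eq:chain}
df_{kx}\circ dk_x=df_x ,
\end{equation}
with $df_x$ invertible. If $kx=x$, this forces $dk_x=\id$ and so $k=1$. Thus $K$ acts freely on $f^{-1}(y)$, and in particular $K$ is finite.

Let $\varepsilon\colon K\to\{\pm1\}$ be the orientation character. By \eqref{eq:chain}, each $K$-orbit in $f^{-1}(y)$ contributes $\pm\sum_{k\in K}\varepsilon(k)$ to the degree. This number is $0$ or $\pm|K|$. Therefore $|K|$ divides $\deg f=1$.
\end{proof}

\section{Quotients by radicals}\label{sec:radical}

\subsection{Dividing by the nilradical}
To be able to repeat the construction, we allow closed subgroups of the isometry group.

\begin{definition}
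A triple $(X,G,\Gamma)$ is \emph{admissible} if $X$ is a contractible Riemannian manifold, $G\le\Isom(X)$ is closed, and $\Gamma\le G$ is discrete with $X/\Gamma$ compact.
\end{definition}

\begin{proposition}\label{prop:step}
Let $(X,G,\Gamma)$ be admissible, and let $N\le R$ be the nilradical and the radical of $G$.
\begin{enumerate}
\item[(a)] Neither $G$ nor $G^0$ has a non-trivial compact normal subgroup.
\item[(b)] $N$ is simply connected and contains $\Gamma\cap N$ as a uniform lattice.
\item[(c)] $X'=X/N$ is a manifold, with a unique metric making $X\to X'$ a Riemannian submersion. If $G'$ and $\Gamma'$ are the images of $G$ and $\Gamma$ in $\Isom(X')$, then $(X',G',\Gamma')$ is admissible.
\item[(d)] The nilradical of $G'$ is the image of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:compact}, every compact normal subgroup of $G$ is trivial. This includes the largest compact normal subgroups of $G^0$ and of $N$, which are characteristic. So (a) holds. By (L1), $N$ is contractible and has no non-trivial compact subgroup. By Proposition \ref{prop:mostow}, $\Gamma\cap N$ is a uniform lattice in $N$ and $\Gamma N/N$ is discrete. This proves (b).

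Point stabilizers are compact, so $N$ acts freely as well as properly. Hence $X\to X'$ is a principal bundle of manifolds, and the metric descends. The fiber and the total space are contractible, so $X'$ is contractible by the homotopy sequence. By Lemma \ref{lem:proper}, $G'$ is closed and $\Gamma'$ is discrete. The quotient $X'/\Gamma'$ is an image of $X/\Gamma$, hence compact. This proves (c).

Finally, $\lie g'$ is a quotient of $\lie g/\lie n$, and its radical is the image of $\lie r$. This image is central by (L2), so it is also the nilradical of $\lie g'$.
\end{proof}

\subsection{Proof of the structure theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $G=\Isom(X)$. Proposition \ref{prop:step}, applied to $(X,G,\Gamma)$, gives (1), (2) and the part of (3) about $X/N$. Apply it again to $(X',G',\Gamma')$. By (d), the quotient of $X'$ by the nilradical of $G'$ is $X/R=Y$. So
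\[
(Y,\ \phi(G),\ \Theta)\quad\text{is admissible,}
\]
and $X\to X'\to Y$ is a Riemannian submersion. This proves (3) and (4).

Lemma \ref{lem:proper} gives (5), and shows that the kernel in (6) is compact. Conversely, the image in $\Isom(Y)$ of a compact normal subgroup of $G/R$ is trivial by Theorem \ref{thm:compact}. This proves (6).

The group $S$ is the identity component of the closed group $\phi(G)$. So it is closed, and (8) follows from (L4). It is semisimple, being a quotient of $G^0/R$. By Proposition \ref{prop:step}(a) for $(Y,\phi(G),\Theta)$, it has no non-trivial compact normal subgroup. Hence it has non-compact type and torsion-free center.

It remains to show that $S$ is normal in $L=\Isom(Y)^0$. The span $\lie a$ of the $\ad$-nilpotent elements of $\lie l$ is $\Ad(L)$-invariant, hence an ideal. It contains $\lie s$ by (L3). The uniform lattice $\Theta\cap L$ of $L$ normalizes $\lie s$, so Lemma \ref{lem:density} gives $[\lie a,\lie s]\subseteq\lie s$. Therefore
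\[
[\lie l,\lie s]=[\lie l,[\lie s,\lie s]]\subseteq[[\lie l,\lie s],\lie s]\subseteq[\lie a,\lie s]\subseteq\lie s .
\]
The normalizer of $S$ thus contains $L\Theta$. This subgroup is open and cocompact in $\Isom(Y)$, so it has finite index. This completes (7).
\end{proof}

\begin{remark}
For lattices in general Lie groups, Mostow's theorem cannot be applied twice in this way, because $G/N$ may acquire compact normal subgroups. This is the gap in an older argument of Wu analyzed in \cite{Geng}. Here these subgroups act trivially on $X/N$, by Theorem \ref{thm:compact}, and so they disappear in $G'$.
\end{remark}

\section{Infrasolv bundles and towers}\label{sec:tower}

Let $R_0$ be a simply connected solvable Lie group. An \emph{infrasolv orbifold} modeled on $R_0$ is a compact quotient of $R_0$ by a properly discontinuous subgroup of $R_0\rtimes\Aut(R_0)$ whose image in $\Aut(R_0)$ is relatively compact. Suppose that $R_0$ acts freely, properly and isometrically on $X$, that $\Gamma$ normalizes this action, and that the image $\Theta$ of $\Gamma$ acts properly discontinuously on the Riemannian quotient $Y=X/R_0$. Then $X/\Gamma\to Y/\Theta$ is a \emph{Riemannian infrasolv bundle} if its fibers, with the affine structure given by $R_0$, are infrasolv orbifolds. The deduction below follows \cite[Lemma 2.1 and Section 5]{BK}.

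\begin{proof}[Proof of Corollary \ref{cor:tower}]
Let $G=\Isom(X)$, and let $T$ be the maximal torus of the abelian group $R/N$. It is normalized by $G$, so it acts trivially on $X/N$ by Theorem \ref{thm:compact}. The real algebraic group $\Aut(\lie r)$ has finitely many components, and its identity component acts trivially on $\lie r/\lie n$ by (L2). So $G$ acts on $\lie r/\lie n$ through a finite group, and $\lie t$ has a $G$-invariant complement. This gives $R/N=T\times V$ with $V$ a $G$-invariant vector group.

Let $R_0$ be the preimage of $V$ in $R$. It is closed and normal in $G$. Like $N$ and $V$, it is simply connected and has no non-trivial compact subgroup, so it acts freely. It has the same orbits as $R$, since $T$ acts trivially on $X/N$.

Let $x\in X$ lie over $y\in Y$, and let $\Gamma_y$ be the stabilizer of $y$ in $\Gamma$. By Theorem \ref{thm:main}(4), the orbit $\Theta y$ is closed and discrete. So the fiber over it is $R_0x/\Gamma_y$, and it is closed in $X/\Gamma$, hence compact. Each $\gamma\in\Gamma_y$ can be written as $\gamma=ak$, with $a\in R_0$ and $k$ in the compact stabilizer $G_x$. For $g\in R_0$ we have
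\[
\gamma\,(gx)=a\,(kgk^{-1})\,x .
\]
So $\Gamma_y$ acts affinely on $R_0x\cong R_0$, with linear parts in the compact image of $G_x$ in $\Aut(R_0)$. The fiber is therefore an infrasolv orbifold.

By Theorem \ref{thm:main}(3) and (4), the construction can be repeated with $(Y,\Theta)$ in place of $(X,\Gamma)$. The dimension drops whenever the radical is non-trivial. So we reach some $X_\ell$ for which $\Isom(X_\ell)^0$ has trivial radical, and Theorem \ref{thm:main}(7) describes this group.
\end{proof}

\end{document}
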